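# Finite complete intersections and pure Tate cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal X_d$ be the smooth stack of finite complete intersections of length $d$. A conjecture of Hopkins amounts to saying that its motive becomes pure Tate in the limit $d\to\infty$, and the motive is known to be pure Tate for $d\le 3$. We show that the rational cohomology of $\mathcal X_d$ is pure Tate if and only if $d\le 11$. For large $d$ it contains, up to a twist, any given simple Hodge structure or Galois representation coming from a smooth projective variety over $\mathbb Q$. On the other hand, the rational Chow ring and the lowest weight cohomology of $\mathcal X_d$ are generated by tautological classes for all $d$.

## 0. Introduction

### 0.1. Motivation

The Hilbert scheme of $d$ points in $\mathbb A^n$ is in general very singular, but its open part $\mathrm{Hilb}^{\rm lci}_d(\mathbb A^n)$, formed by local complete intersections, is smooth. As $n$ grows, this part approximates the stack $\mathcal X_d$ of abstract complete intersections of length $d$. In motivic homotopy theory these stacks are denoted $\mathrm{FSyn}_d$, and they give a geometric model for algebraic cobordism [EHK].

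M. Hopkins conjectured that the motive of $\Omega^\infty_{\mathbb P^1}\mathrm{MGL}$ is *pure Tate*, i.e., a direct sum of motives $\mathbb Z(i)[2i]$. By [BEH, Cor. 1.7], this is equivalent to the same property for the colimit of the $\mathrm{Hilb}^{\rm lci}_d(\mathbb A^\infty)$ over $d$. It is natural to ask whether it holds one degree at a time:

*Is the motive of $\mathcal X_d$ pure Tate for every $d$?*

Hoyois, Jelisiejew, Nardin, Totaro and Yakerson [HJN] proved this for $d=3$. They also showed that the full Hilbert scheme $\mathrm{Hilb}_d(\mathbb A^\infty)$ has the motive of a Grassmannian for every $d$. We know of no earlier answer for any $d\ge4$.

### 0.2. Description of the results

The answer is negative, and we locate the first failure in rational cohomology. Theorem 3.1.1 says that
$$H^\bullet(\mathcal X_d,\mathbb Q)\ \text{ is pure Tate}\quad\Longleftrightarrow\quad d\le 11 .$$
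For each $d\ge12$ there is a non-zero class of odd degree.

For large $d$ the motive is not even mixed Tate. By Theorem 5.1.1, each simple Hodge structure or Galois representation in the cohomology of a smooth projective variety over $\mathbb Q$ occurs, up to a Tate twist, in $H^\bullet(\mathcal X_d)$ for all $d\gg0$.

One part of the expected picture holds in all degrees. By Theorem 2.1.1, the rational Chow ring and the lowest weight cohomology of $\mathrm{Hilb}^{\rm lci}_d(\mathbb A^n)$ are generated by the Landweber–Novikov classes of the universal family, for all $d$ and $n$.

These results do not contradict Hopkins' conjecture, which concerns only the limit. We do not decide whether the integral motive is pure Tate for $4\le d\le11$.

### 0.3. Role of factorization and of gradings

The connected components of a finite scheme deform independently. This *factorization* reduces both of our positive statements to questions about germs of maps $(\mathbb C^n,0)\to(\mathbb C^n,0)$.

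The negative statements need a different method, because a class on a stratum can be cancelled by neighboring strata. We use the stacks of *graded* complete intersections, whose cohomology cannot be cancelled. For suitable Hilbert functions they are explicit. In length $12$ we find the complement of the surface $abc=1$ in $\mathbb A^3$, modulo a torus. In higher length we find the variety of matrices with non-zero principal minors.

### 0.4. Relation to other work

For $n=2$, Theorem 2.1.1(b) follows from the work of Ellingsrud and Strømme [ES]. Expressions for multisingularity loci through Landweber–Novikov classes were found by Kazarian [Ka] and established algebraically by Ohmoto [Oh]. Our theorem extends this principle to all cycles, by a different argument. For normally framed Hilbert schemes, the Chow groups are compared with those of the étale locus in [TH, Thm. 5.3]. The use of eigenfunctions of a solvable group follows [FMSS]. The passage from cycles to cohomology is the diagonal argument of [ES], see also [To].

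The singularities of Hilbert schemes of points are essentially arbitrary [Je], but this says nothing about the smooth locus considered here. Theorem 5.1.1 is in the tradition of Mnëv [Mn] and Belkale–Brosnan [BB]. Its proof uses the Euler class lemma of Atiyah and Bott [AB] and Valiant's presentation of polynomials as determinants [Va].

### 0.5. Structure of the paper

In §1 we fix notation and record standard facts. The Chow ring is treated in §2. In §3 we study graded complete intersections and construct the odd classes. Purity for $d\le11$ is proved in §4, and universality in §5.

## 1. Generalities on complete intersections

### 1.1. The stack and the Hilbert scheme

Chow groups and (co)homology have rational coefficients. Except in §5, the base field is $\mathbb C$. All our stacks are quotient stacks, and their invariants are the equivariant ones [EG].

A finite algebra is a *complete intersection* if its local factors have the form $\mathbb C[[x_1,\dots,x_n]]/(f_1,\dots,f_n)$. We have $\mathcal X_d=[U_d/GL_d]$, where $U_d$ is open in the scheme of commutative algebra structures on $\mathbb C^d$. Put $X_d^n=\mathrm{Hilb}^{\rm lci}_d(\mathbb A^n)$. Any perturbation of the $f_i$ gives a flat deformation. Hence $U_d$ and $X^n_d$ are smooth, and $X^n_d$ is irreducible.

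Let $\mathcal A$ be the universal algebra on $\mathcal X_d$. Then $X_d^n$ is open in the vector bundle $\mathcal A^{\oplus n}$, with complement of codimension at least $n-d+1$. So $X^n_d$ and $\mathcal X_d$ have the same cohomology and Chow groups in a range which grows with $n$.

The *factorization property* says that the union of disjoint subschemes defines an étale map from an open part of $X_a^n\times X^n_b$ to $X^n_{a+b}$. Likewise, $\mathcal X_a\times\mathcal X_b\to\mathcal X_{a+b}$ is étale.

### 1.2. Two formulas for the length

Let $\ell(f)=\dim\mathbb C[[x_1,\dots,x_n]]/(f_1,\dots,f_n)$. We use two facts from [Fu, §12.4].

First, give the $x_j$ positive integer weights $w_j$, and suppose that $f_i$ has no terms of weight $<e_i$. Then
$$\ell(f)\ \ge\ \prod e_i\Big/\prod w_j. \tag{1.2.1}$$
Equality holds if and only if the parts of weight $e_i$ have no common zero except $0$. The substitution $x_j\mapsto x_j^{w_j}$ reduces this to the unweighted case.

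Second, suppose that all $f_i$ have order $\nu$ and that their initial forms define a finite subscheme $B\subset\mathbb P^{n-1}$. Let $\mu_p$ be the intersection multiplicity at $p\in B$ of the strict transforms of the $f_i$ on the blow-up of the origin. Then
$$\ell(f)=\nu^n+\sum_{p\in B}\mu_p. \tag{1.2.2}$$

### 1.3. Pure stacks

We call a stack *pure* if its Borel–Moore homology vanishes in odd degrees and $H^{\rm BM}_{2i}$ is a sum of copies of $\mathbb Q(i)$ for all $i$. For a smooth stack this means that its cohomology is pure Tate.

**Lemma 1.3.1.**

(a) *A stack is pure if some closed substack and its complement are pure.*

(b) *Products of pure stacks, and their quotients by finite groups, are pure. An affine bundle is pure if and only if its base is.*

(c) *A stack with finitely many $\mathbb C$-points is pure.*

(d) *Let a connected linear group $G$ act on a smooth variety $Y$. Suppose that $H^\bullet(Y)$ is the exterior algebra on $d\log u_1,\dots,d\log u_k$, where the $u_i$ are invertible functions. If the weights of the $u_i$ under some torus of $G$ are linearly independent, then $[Y/G]$ is pure.*

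*Proof.* Part (a) follows from the long exact sequence, and (b) is standard. For a maximal torus $T$ of any linear group $G$, the map $H_G^\bullet(Y)\to H^\bullet_T(Y)$ is injective. So $BG$ is pure, which gives (c).

In (d), the $u_i$ are automatically eigenfunctions of $G$. The map $u:Y\to\mathbb G_m^k$ is $T$-equivariant and is an isomorphism on cohomology. Since $T$ is transitive on the target, $H_T^\bullet(Y)=H^\bullet(BT')$ for a subgroup $T'\subset T$. ∎

## 2. The Chow ring

### 2.1. Statement of results

Fix $n$ and write $X_d=X_d^n$. Let $\pi:\mathcal Z\to X_d$ be the universal family and let $\mathcal N$ be its normal bundle in $X_d\times\mathbb A^n$. The *Landweber–Novikov classes* are
$$\kappa_I=\pi_*\big(c_{i_1}(\mathcal N)\cdots c_{i_r}(\mathcal N)\big),\qquad I=(i_1,\dots,i_r).$$
They are pulled back from $\mathcal X_d$, since $\mathcal N$ is stably the negative of the relative tangent complex of $\pi$.

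**Theorem 2.1.1.**

(a) *For any variety $S$, the group $CH_\bullet(S\times X_d)$ is spanned by the classes $[S']\times\tau$, where $S'\subset S$ is a subvariety and $\tau$ is a polynomial in the $\kappa_I$.*

(b) *The $\kappa_I$ generate the rings $CH^\bullet$ and $\bigoplus_iW_iH^i$, both for $X^n_d$ and for $\mathcal X_d$.*

### 2.2. Local cycles

Let $\mathcal Z^k$ be the $k$-th fiber power of $\mathcal Z$ over $X_d$. Its points are tuples $(Z,z_1,\dots,z_k)$ with $z_i\in Z$, and it carries $k$ pullbacks $\mathcal N_i$ of $\mathcal N$. Let $\mathcal P\to\mathcal Z^k$ be the bundle associated with the $\mathcal N_i$ and a projective $GL_n^k$-variety.

For $z\in Z$, let $Z_z$ be the component of $Z$ at $z$, translated to the origin. The fiber of $\mathcal N$ at $(Z,z)$ depends only on $Z_z$. Call two points of $S\times\mathcal P$ *equivalent* if they have the same point of $S$, the same coincidences among the $z_i$, the same schemes $Z_{z_i}$, and the same point in the fiber of $\mathcal P$. A subset is *saturated* if it is a union of equivalence classes. A saturated irreducible closed subvariety is called *local*.

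Fix the coincidences among the $z_i$ and the lengths $m_1,\dots,m_j$ of the distinct marked components. By factorization, the resulting reduced stratum of $S\times\mathcal P$ is open in
$$\mathcal Q\times(\mathbb A^n)^j\times X_{d-m_1-\dots-m_j}. \tag{2.2.1}$$
Here $\mathcal Q$ is the corresponding bundle over $S\times\prod_a P_{m_a}$, and $P_m\subset X_m$ is the locus of subschemes supported at $0$. The equivalence classes are the fibers of the projection to $\mathcal Q$.

**Lemma 2.2.2.**

(a) *The closure of a saturated constructible set is saturated.*

(b) *The irreducible components of a saturated closed set are local. Each is the closure of the preimage of a subvariety of some $\mathcal Q$.*

(c) *Let $V$ be local, and let $\mathcal L$ be a line bundle on $\mathcal P$ coming from an equivariant line bundle on the fiber. Then $\mathcal L|_V$ has a non-zero rational section whose graph has saturated closure. The divisor of any such section is a combination of local subvarieties.*

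*Proof.* (a) By factorization, each point has an analytic neighborhood $\mathcal V'\times\mathcal V''$. The factor $\mathcal V''$ deforms the unmarked components of $Z$, and $\mathcal V'$ deforms all the other data. For two equivalent points, translations of the marked components identify the two factors $\mathcal V'$. Points with the same $\mathcal V'$-coordinate are then equivalent. So if one of the two points is a limit of points of a saturated set, so is the other.

(b) The last two factors of (2.2.1) are irreducible. So a saturated closed set is a finite union of irreducible preimages of subvarieties of the various $\mathcal Q$. Their closures are saturated by (a).

(c) For existence, pull back a rational section from the subvariety of $\mathcal Q$ given by (b). Given any such section, take the closure of its graph in $S\times\mathbb P(\mathcal L\oplus\mathcal O)$. By (b), its intersections with the zero and infinity sections have local components. The divisor is a combination of the images of these components, and the images are local. ∎

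### 2.3. Local cycles and jets

Let $\mathcal F\to\mathcal Z$ be the bundle of complete flags in $\mathcal N^\vee$, and take for $\mathcal P$ the fiber power $\mathcal F^k$ over $X_d$. Let $\mathcal F^{(k)}$ be the open part where the $z_i$ are distinct. Each character $\chi$ of $\mathbb G_m^{nk}$ gives a line bundle $\mathcal L_\chi$ on $\mathcal F^k$.

Let $D\subset CH_\bullet(S\times\mathcal F^k)$ be the span of the local subvarieties contained in some diagonal $z_i=z_j$. By Lemma 2.2.2(c), it is preserved by all $c_1(\mathcal L_\chi)$.

**Proposition 2.3.1.** *Modulo $D$, the class of a local subvariety of $S\times\mathcal F^k$ is a sum of classes $c\cap[S'\times\mathcal F^k]$, where $c$ is a polynomial in the $c_1(\mathcal L_\chi)$.*

*Proof.* Let $\mathfrak m$ be the maximal ideal of $O=\mathbb C[[x_1,\dots,x_n]]$, and put $J=(\mathfrak m/\mathfrak m^{d+1})^{\oplus n}$. An ideal of colength at most $d$ contains $\mathfrak m^d$. So a complete intersection ideal of such colength is determined by the image of its generators in $J$. Let $\mathbb B\subset GL_n(O/\mathfrak m^{d+1})$ be the group of matrices with triangular constant term. It is connected and solvable, and it acts linearly on $J$.

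*Step 1: the jet map.* Fix $N\ge d\binom{n+d}{n}$. Let $\widetilde{\mathcal F}$ parametrize a point $(Z,z_1,\dots,z_k)$ with distinct $z_i$, together with, for each $i$, an $n$-tuple $f^{(i)}$ of polynomials of degree $\le N$ in $I_Z$ which generate $I_Z$ at $z_i$. The tuple $f^{(i)}$ gives a basis of $\mathcal N_i^\vee$, hence a flag. We obtain maps
$$\mathcal F^{(k)}\xleftarrow{\ \rho\ }\widetilde{\mathcal F}\xrightarrow{\ j\ }J^k,$$
where $j$ takes the jet of $f^{(i)}$ at $z_i$. The map $\rho$ is smooth and surjective, with irreducible fibers.

The map $j$ is also smooth. Indeed, let $R\to R_0$ be a surjection of local Artin rings. Take an $R_0$-point of $\widetilde{\mathcal F}$ and a lift of its jets to $R$. Lift the $z_i$ and the unmarked components arbitrarily. Lift $f^{(i)}$ to a tuple $g^{(i)}$ with the prescribed jet. This tuple defines a flat lift $Z_i$ of the component at $z_i$.

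The union of $V(I_{Z_i}^{d+1})$ with the other lifted components is flat over $R$ of degree at most $N$. Hence polynomials of degree $\le N$ surject onto its ring of functions. So $f^{(i)}$ has a lift of degree $\le N$ which equals $g^{(i)}$ modulo $I_{Z_i}^{d+1}$ and vanishes on the other components. This is the required $R$-point.

*Step 2: transport of invariant cycles.* Let $W\subset S\times J^k$ be a $\mathbb B^k$-invariant subvariety. Two systems of generators of an ideal which induce the same flag differ by an element of $\mathbb B$. Hence $j^{-1}W$ is the preimage under $\rho$ of a saturated closed subset of $S\times\mathcal F^{(k)}$. Let $\langle W\rangle$ be the class, modulo $D$, of the closure of this subset. These classes have three properties.

1. Every local subvariety not contained in a diagonal has class $\langle W\rangle$ for some $W$. Take for $W$ the closure of the set of jets lying over the corresponding subvariety of $\mathcal Q$, and use the openness of $j$.
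2. We have $\langle S'\times J^k\rangle=[S'\times\mathcal F^k]$, by Lemma 2.2.2(b).
3. If $\phi$ is a non-zero rational eigenfunction of $\mathbb B^k$ on $W$, then $\langle\operatorname{div}\phi\rangle=c_1(\mathcal L_\chi)\cap\langle W\rangle$ for some $\chi$.

For the third property, note that $j^*\phi$ descends along $\rho$ to a rational section of some $\mathcal L_\chi$ whose graph has saturated closure. Away from the diagonals its divisor is given by flat pullback. The remaining components lie in $D$ by Lemma 2.2.2(c).

*Step 3: elimination.* Since $\mathbb B^k$ is solvable, there are equivariant linear surjections $J^k=E_r\to\dots\to E_0=0$ with one-dimensional kernels. For an invariant subvariety $W\subset S\times E_a$, write $\langle W\rangle$ for the class attached to its preimage in $S\times J^k$. We show by induction on $a$ that $\langle W\rangle$ has the required form. The case $a=0$ is property 2.

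Let $W'$ be the closure of the image of $W$ in $S\times E_{a-1}$. If $W$ is the full preimage $W'\times\mathbb A^1$, we are done. Otherwise the generic fiber of $W\to W'$ is defined by a unique monic irreducible polynomial $\phi\in\mathbb C(W')[t]$. The group transforms $t$ into a constant multiple of $t$ plus a function on $W'$. So $\phi$ is an eigenfunction, by uniqueness. Its divisor is $[W]$ plus a combination of preimages of invariant subvarieties of $W'$. Property 3 completes the induction. ∎

### 2.4. Proof of Theorem 2.1.1

Stratify $X_d$ by the lengths of all components of the subscheme. Each stratum is a finite quotient of an open part of $\prod_a P_{m_a}\times(\mathbb A^n)^k$. By homotopy invariance and the localization sequence, $CH_\bullet(S\times X_d)$ is spanned by the pushforwards of local subvarieties $V\subset S\times\mathcal Z^k$, for varying $k$.

We show by induction on $k$ that these pushforwards have the form stated in (a). For $k=0$ we have $V=S'\times X_d$. In general, let $\widetilde V$ be the preimage of $V$ in $S\times\mathcal F^k$. Then $[V]$ is the pushforward of $c\cap[\widetilde V]$ for a polynomial $c$ in the $c_1(\mathcal L_\chi)$. Apply Proposition 2.3.1 to $\widetilde V$. Elements of $D$ push forward to local cycles on copies of $S\times\mathcal Z^{k-1}$, which are covered by induction. A class $c'\cap[S'\times\mathcal F^k]$ pushes forward to $[S']$ times a polynomial in the $\kappa_I$, by flat base change and the pushforward formula for flag bundles. This proves (a).

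Taking $S$ to be a point gives the statement about $CH^\bullet(X_d)$. Now take for $S$ a smooth compactification of $X_d$. The graph of the inclusion has class $\sum_a[S_a]\times\tau_a$. So any $\beta\in H^\bullet(S)$ restricts on $X_d$ to $\sum_a(\int_{S_a}\beta)\,\tau_a$. These restrictions form $\bigoplus_i W_iH^i(X_d)$, by [De, II, Cor. 3.2.17]. Letting $n\to\infty$ gives the statements for $\mathcal X_d$. ∎

## 3. Graded complete intersections

### 3.1. Statement of results

**Theorem 3.1.1.**

(a) *For every $d\ge12$, the stack $\mathcal X_d$ has non-zero rational cohomology in some odd degree. In particular its motive, integral or rational, is not pure Tate.*

(b) *For $d\le11$, the stack $\mathcal X_d$ is pure. Its cohomology ring is generated by the $\kappa_I$.*

Part (a) is proved in this section and part (b) in the next one.

### 3.2. Cohomology of graded algebras

For a Laurent polynomial $h(t)$, let $\mathcal G_h$ be the stack of $\mathbb Z$-graded finite complete intersections with Hilbert series $h$. From now on we assume that $h\in1+t\mathbb N[t]$ and $h\neq1$.

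**Proposition 3.2.1.** *Suppose that $\mathcal G_h$ is non-empty and connected, and let $d\ge h(1)$. Then $H^i(\mathcal G_h)$ embeds into a finite direct sum of groups $H^{i+2a}(\mathcal X_d)(a)$, $a\in\mathbb Z$.*

*Proof.* Put $k=d-h(1)$. We first show that $\mathcal G_h\times\mathcal X_k$ is open and closed in $\mathcal G_{h+k}$, the second factor being placed in degree $0$.

A local graded complete intersection is Gorenstein, so its top piece has the same dimension as its piece of degree $0$. In particular, $h$ is monic, say of degree $s$. For a family $A$ in $\mathcal G_{h+k}$, the action of $A_0$ on the line bundle $A_s$ defines a section of $\operatorname{Spec}A_0$. In each fiber, the local factor $A'$ of $A$ at this section has $\dim A'_0=\dim A'_s=1$. So the section lies in the étale locus of $\operatorname{Spec}A_0$, and the family splits as $A'\times A''$. The Hilbert series of $A'$ is locally constant. The locus where it equals $h$ is $\mathcal G_h\times\mathcal X_k$.

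Let $\lambda$ be a cocharacter of $GL_d$ with weight multiplicities $h+k$, and let $L$ be its centralizer. Then $\mathcal G_{h+k}=[U_d^\lambda/L]$. Thus $\mathcal G_h\times\mathcal X_k=[F/L]$ for a component $F$ of the smooth fixed locus $U_d^\lambda$.

All weights of $\lambda$ on the normal bundle of $\iota:F\to U_d$ are non-zero. By [AB, Prop. 13.4], its Euler class is therefore not a zero divisor in $H_L^\bullet(F)$. Since $\iota^*\iota_*$ is multiplication by this class, $\iota_*$ embeds $H^\bullet_L(F)$ into $H^\bullet_L(U_d)$, with an even shift and the corresponding twist. Finally, $H^\bullet_L(U_d)$ is the cohomology of a partial flag bundle over $\mathcal X_d$. ∎

### 3.3. Presentations

Let $w$ and $e$ be disjoint multisets of positive integers, and suppose that
$$h(t)=\prod(1-t^{e_i})\Big/\prod(1-t^{w_j}).$$

**Lemma 3.3.1.** *In a minimal presentation of $A\in\mathcal G_h$, the generators have degrees $w\sqcup E$ and the relations have degrees $e\sqcup E$, for some multiset $E$. Each element of $E$ is a proper divisor of some $e_i$. The least element of $E$, if there is one, is a sum of two or more of the $w_j$, repetitions allowed.*

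*Proof.* The relations form a regular sequence, and the polynomials $1-t^a$ are multiplicatively independent. This gives the first claim.

Let $z$ be a generator. Since $A$ is finite, some relation contains a pure power $z^r$, and $r\ge2$ by minimality. So each element of $E$ properly divides an element of $e\sqcup E$. Iterating gives the second claim.

A relation whose degree is the least element of $E$ contains a product of at least two generators of smaller degree. These degrees lie in $w$. ∎

We also use the following observation. Suppose that every $A\in\mathcal G_h$ is generated by its pieces in $r$ fixed degrees, and that these pieces are lines. Choosing a basis vector in each line defines a $\mathbb G_m^r$-torsor $\widetilde{\mathcal G}_h\to\mathcal G_h$. Its objects have no automorphisms, so it is a smooth algebraic space. By Zariski's main theorem, a bijective morphism from a smooth connected variety $Y$ to $\widetilde{\mathcal G}_h$ is an isomorphism. In that case $\mathcal G_h=[Y/\mathbb G_m^r]$.

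### 3.4. The odd class

**Proposition 3.4.1.** *Let $h=(1-t^8)(1-t^9)/(1-t^2)(1-t^3)$, so that $h(1)=12$. Then*
$$\mathcal G_h=[Y/\mathbb G_m^3],\qquad Y=\{(a,b,c)\in\mathbb A^3:\ abc\ne1\},$$
*and the function $abc$ is invariant.*

*Proof.* The pieces $A_3,A_2,A_4$ of any $A\in\mathcal G_h$ are lines. Choose basis vectors $x,y,z$ in them. By Lemma 3.3.1, the multiset $E$ is empty or equal to $\{4\}$. In both cases, $A$ is a quotient of $\mathbb C[x,y,z]$ by relations of degrees $4,8,9$.

The first relation is $y^2=az$. Modulo it, the polynomials of degree $8$ have basis $z^2,x^2y$, and those of degree $9$ have basis $x^3,xyz$. The second relation must contain $z^2$, as otherwise all relations vanish on the curve $x=y^2-az=0$. The third must contain $x^3$, as otherwise all relations vanish on the $x$-axis. So
$$A=\mathbb C[x,y,z]/(y^2-az,\ z^2-bx^2y,\ x^3-cxyz)$$
for unique $a,b,c$.

A non-zero solution of these equations has $x\ne0$. Then $x^2=cyz$, so $z\neq0$ and $z^2=abc\,z^2$. Conversely, if $abc=1$, then $y=1$, $z=1/a$, $x^2=c/a$ is a solution. Thus the quotient is finite exactly when $abc\ne1$. Rescaling $x,y,z$ does not change $abc$. ∎

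The function $1-abc$ is a non-constant unit on $\mathcal G_h$. So $d\log(1-abc)$ is a non-zero class in $H^1(\mathcal G_h)$. Proposition 3.2.1 now gives Theorem 3.1.1(a).

## 4. Purity in length at most 11

### 4.1. Reduction to germs

Let $\mathcal Y_m\subset\mathcal X_m$ be the reduced substack of local algebras. By factorization, $\mathcal X_d$ is stratified by finite quotients of products of the $\mathcal Y_m$. So it suffices to prove that $\mathcal Y_m$ is pure for $m\le11$. The last assertion of Theorem 3.1.1(b) then follows from Theorem 2.1.1.

Stratify $\mathcal Y_m$ by the embedding dimension $n$. By (1.2.1) we have $n\le3$, and for $n\le1$ there is at most one algebra.

Let $\Sigma\subset(\mathfrak m^2/\mathfrak m^{12})^{\oplus n}$ be the set of tuples $f$ with $\ell(f)=m$. The group $G=GL_n\times GL_n$ acts on the variables and on the equations. The map from $[\Sigma/G]$ to our stratum is a composition of two affine bundles. These parametrize the splittings of $\mathfrak m_A\to\mathfrak m_A/\mathfrak m_A^2$ and of $I/\mathfrak m^{12}\to I/\mathfrak mI$, where $A=O/I$. So we must prove that $[\Sigma/G]$ is pure.

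By (1.2.1) there are only three cases:

1. $n=2$, and some equation has order $2$;
2. $n=2$, and the initial forms are two independent cubics;
3. $n=3$, and the initial forms are three independent quadrics.

Let $R_k$ be the variety of coprime pairs $(p,q)$ of polynomials in one variable, with $p$ monic of degree $k$ and $\deg q<k$. It has the rational cohomology of a circle [CCMM], [FW]. A generator is given by $d\log$ of the resultant.

### 4.2. Plane germs of order two

Let $I=(f,g)$ with $f$ of order $2$. If the quadratic part of $f$ is non-degenerate, then $I=(xy,x^a+y^b)$ in suitable coordinates. Otherwise, Weierstrass preparation gives
$$f=x^2-\varphi(y),\quad \varphi\in(y^3),\qquad g=a(y)x+b(y).$$
Let $\alpha,\beta$ be the orders of $a,b$.

Suppose that $\beta\le\alpha+1$. Then $g=b\,(1+c\,\xi)$, where $\xi=x/y$ and $c\in\mathbb C[[y]]$. In the complete local ring $\mathbb C[[y]][\xi]/(\xi^2-\varphi/y^2)$, the element $1+c\xi$ has a $\beta$-th root $p+q\xi$ with $p(0)=1$. So, modulo $f$, the equation $g$ is a unit times $(py+qx)^\beta$. Taking $py+qx$ as the new $y$ and preparing $f$ again, we get $I=(x^2-y^\gamma,y^\beta)$ with $\gamma\le\beta$.

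Suppose that $\beta\ge\alpha+2$. Taking $x+b/a$ as the new $x$, we get
$$I=(x^2+u(y)x+v(y),\ xy^\alpha),\qquad s=\operatorname{ord}u\ge2,\quad r=\operatorname{ord}v\ge3,$$
of colength $2\alpha+r$. If $s\ge\alpha$, we can arrange $u=0$ and $v=y^r$. If $s<\alpha$ and $2s\ne r$, reparametrize $y$ so that $u^2/v=y^{2s-r}$. After multiplying $x$ by a unit we then have $u=y^s$, $v=y^r$. Since $m\le11$, the only remaining possibility is $(\alpha,r,s)=(3,4,2)$.

So all but finitely many algebras come from the following set $Y$. Give $x,y$ the weights $2,1$. Then $Y$ consists of the pairs $(f,g)$ with $2$-jet $(x^2,0)$, with weighted orders at least $4$ and $5$, and with $\ell(f,g)=10$.

Any change of coordinates and generators which preserves the $2$-jet preserves $Y$. Hence $G\cdot Y$ is locally closed and is a union of isomorphism classes. Its quotient by $G$ is the quotient of $Y$ by the stabilizer of the $2$-jet. By the equality case of (1.2.1), $Y$ is the product of $R_2$ and an affine space. The resultant has non-zero weight under the scaling of $g$. So case 1 follows from Lemma 1.3.1.

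### 4.3. Linear systems without base points

In cases 2 and 3, the initial forms span a pencil of binary cubics or a net of conics. Let $\Omega$ be the variety of such systems without base points. The corresponding part of $[\Sigma/G]$ is a vector bundle over $[\Omega/GL_n]$.

For pencils, $R_3\to\Omega$ is a torsor under the group of transformations $(p,q)\mapsto(p+\alpha q,\beta q)$. The resultant has non-zero weight in $\beta$, so $\Omega$ is rationally acyclic. Thus $[\Omega/GL_2]$ is pure.

A net without base points defines a Gorenstein algebra with socle in degree $3$. Passing to the apolar plane cubic embeds $\Omega$ as an open subset of $\mathbb P^9$. The net apolar to $X^3+Y^3+Z^3+6\lambda XYZ$ is
$$\langle\, yz-\lambda x^2,\ zx-\lambda y^2,\ xy-\lambda z^2\,\rangle .$$
It has a base point exactly when $\lambda^4=\lambda$, that is, when $j=0$. Further, $\Omega$ contains $XYZ$, hence by openness all irreducible nodal cubics.

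Let $\Omega'\subset\Omega$ be the open set of smooth or irreducible nodal cubics. Its complement consists of finitely many orbits. In $[\Omega'/PGL_3]$, the smooth cubics form a Deligne–Mumford stack with coarse space $\{j\neq0\}=\mathbb G_m$. The nodal cubics form one point with finite stabilizer, at which $d\log j$ has non-zero residue. By the Gysin sequence, $[\Omega'/PGL_3]$ is rationally acyclic. Hence $[\Omega'/GL_3]$ and $[\Omega/GL_3]$ are pure.

### 4.4. Linear systems with base points

Such systems form finitely many orbits. For pencils of binary cubics this is elementary. A net of conics with a base point has singular discriminant, and such nets form finitely many orbits by [Wa].

So we fix the tuple $q$ of initial forms, of degree $\nu$, with base scheme $B$ and stabilizer $G_q$. We consider the action of $G_q$ on the affine space of higher terms.

The nets $\langle x^2,xy,xz\rangle$ and $\langle x^2,xy,y^2\rangle$ give length at least $12$. This follows from (1.2.1) with weights $(3,2,2)$ and $(3,3,2)$ respectively. In all other cases $B$ is finite and curvilinear. By (1.2.2), $\sum\mu_p\le3$ for nets and $\sum\mu_p\le2$ for pencils.

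Let $k_p$ be the length of $B$ at $p$. The ideal $I_B$ has $n-1$ minimal generators at $p$. So, up to a scalar, exactly one member $q_p$ of the system lies in $\mathfrak m_pI_B$. Let $f_p$ be the corresponding linear combination of the equations.

**Lemma 4.4.1.** *Choose coordinates in which $p$ is the axis of a coordinate $z$.*

(a) *We have $\mu_p\ge k_p$. Equality holds if and only if the coefficient of $z^{\nu+1}$ in $f_p$ is non-zero.*

(b) *If $k_p=1$, then $\mu_p$ is the least $i$ such that $u_{p,i}\ne0$. Here $u_{p,i}$ is the coefficient of $z^{\nu+i}$ in $f_p$ plus a polynomial in the coefficients of terms of lower degree.*

*Proof.* We may assume that $f_n=f_p$. Denote strict transforms by primes, so that $z=0$ is the exceptional divisor. Near $p$, write $q_n=\sum_{i<n}a_iq_i$ with $a_i(p)=0$. Then $f_n'-\sum a_if_i'=z\,\theta$, where $\theta(p)$ is the coefficient in (a). Additivity of intersection multiplicities gives
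$$\mu_p=k_p+\ell(f_1',\dots,f'_{n-1},\theta). \tag{4.4.2}$$
This proves (a).

If $k_p=1$, the equations $f'_1=\dots=f'_{n-1}=0$ define a smooth curve with parameter $z$. Let $\sum_i u_{p,i}z^i$ be the restriction of $f_n'$ to it. The coefficients have the stated form because $q_n$ vanishes to order $2$ at $p$. ∎

Now prescribe the multiplicities $\mu_p$. The resulting locus $Y$ of higher terms is preserved by the identity component $G_q^\circ$.

Suppose first that at each $p$ we have $k_p=1$ or $\mu_p=k_p$. By the lemma, $Y$ is the product of an affine space and one copy of $\mathbb G_m$ for each base point. If there is only one base point, the corresponding unit has non-zero weight under the subgroup $f(x)\mapsto t^{-\nu}f(tx)$ of $G_q^\circ$. So Lemma 1.3.1(d) applies.

The systems with several base points are as follows.

- A pencil with two base points is $\langle x^2y,xy^2\rangle$.
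- A net with $B$ of length $3$ consists of all conics through $B$. This gives $\langle xy,yz,zx\rangle$ and $\langle yz,xy,x^2\rangle$.
- A net with $B$ equal to two reduced points is the kernel of a non-degenerate bilinear form on $\langle x,z\rangle\otimes\langle y,z\rangle$. By the Bruhat decomposition there are two orbits, $\langle xy+z^2,yz,xz\rangle$ and $\langle xy,z(x+y),z^2\rangle$.

The only case not covered by our supposition is a net with $B$ one double point and $\mu_p=3$. Put $I_B=(y,x^2)$ at the $z$-axis. The net meets $\langle x^2,xy,y^2\rangle$ in a pencil, which has no base points because $B$ has length $2$. After a change of coordinates, $q=(yz,\ x^2+\epsilon y^2,\ yl)$ with $(\epsilon,l)=(0,y)$ or $(1,x)$. Write $[\,\cdot\,]f$ for a coefficient of $f$. By (4.4.2), the condition $\mu_p=3$ means that $f'_1,f'_2,\theta$ are local coordinates at $p$. This reads
$$[z^3]f_3=0,\qquad [z^3]f_2\ne0,\qquad [xz^2]f_3-\epsilon\,[z^3]f_1\ne0 .$$
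So here $Y$ is the product of $\mathbb G_m^2$ and an affine space.

The table lists all cases with more than one unit. It shows $q$ together with the monomials which give the units. The last column gives their weights, up to non-zero factors, under the diagonal torus preserving the system. Here $a,b\in\{3,4\}$.

| Equations | Torus | Weights |
|---|---|---|
| $x^2y+y^4,\ xy^2+x^4$ | full | $2t_x-3t_y,\ \ 2t_y-3t_x$ |
| $xy+z^3,\ yz+x^3,\ zx+y^3$ | full | $t_x+t_y-3t_z$ and its cyclic permutations |
| $yz,\ xy+z^3,\ x^2+y^3$ | full | $t_x+t_y-3t_z,\ \ 2t_x-3t_y$ |
| $yz,\ x^2+z^3,\ y^2+xz^2$ | full | $2t_x-3t_z,\ \ 2t_y-t_x-2t_z$ |
| $yz,\ x^2+y^2+z^3,\ xy+xz^2$ | $t_x=t_y$ | $2t_x-3t_z,\ \ t_x-2t_z$ |
| $xy+z^2,\ yz+x^a,\ xz+y^b$ | $2t_z=t_x+t_y$ | $3t_y-(2a-1)t_x,\ \ 3t_x-(2b-1)t_y$ |
| $xy,\ z(x+y),\ z^2+x^a+y^b$ | $t_x=t_y$ | $2t_z-at_x,\ \ 2t_z-bt_x$ |

The weights are independent except in the last row with $a=b$. So Lemma 1.3.1(b),(d) covers every other case.

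In the exceptional case $a=b=3$, since $\sum\mu_p\le3$. The two-dimensional torus $T$ in the table is maximal in $G_q$. Indeed, a three-dimensional torus would make the net monomial, and its bilinear form would be degenerate. The two units $u_1,u_2$ have the same non-zero weight, so
$$H^\bullet_T(Y)=H_T^\bullet(\mathbb G_m)\otimes\Lambda(\eta),\qquad \eta=d\log(u_1/u_2).$$
The first factor is a quotient of $H^\bullet(BT)$. The involution $x\leftrightarrow y$ belongs to $G_q$, commutes with $T$ and sends $\eta$ to $-\eta$. Hence $H^\bullet_{G_q}(Y)$ embeds into the first factor, and $[Y/G_q]$ is pure.

This completes the proof of Theorem 3.1.1. ∎

## 5. Universality

### 5.1. Statement of results

We now work over $\mathbb Q$. The symbol $H^\bullet$ denotes either Betti cohomology with its mixed Hodge structure, or geometric $\ell$-adic cohomology with its Galois action. The constructions of §3 are defined over $\mathbb Q$, so Proposition 3.2.1 holds in both settings. We say that a simple object *occurs* in a cohomology group if one of its Tate twists is a composition factor.

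**Theorem 5.1.1.** *Let $\mathsf H$ be a simple Hodge structure or Galois representation which occurs in the cohomology of a smooth projective variety over $\mathbb Q$. Then $\mathsf H$ occurs in $H^\bullet(\mathcal X_d)$ for all sufficiently large $d$.*

For example, $H^1$ of any elliptic curve over $\mathbb Q$ occurs. So the motive of $\mathcal X_d$ is not mixed Tate for large $d$.

### 5.2. Principal minors

Let $Y_r$ be the variety of $r\times r$ matrices all of whose principal minors are non-zero.

**Proposition 5.2.1.** *For each $r$ there is an $h$ such that $\mathcal G_h=[Y_r/\mathbb G_m^{2r}]$.*

*Proof.* Choose $2r$ distinct primes $p_i,p_i'$, with product $\Delta$. Give variables $x_i,x_i'$ the weights $w_i=\Delta/p_i$ and $w_i'=\Delta/p_i'$. For a matrix $M$ put
$$A_M=\mathbb C[x,x']\Big/\Big(x_ix_i',\ \ (x_i')^{p_i'}-\sum_jM_{ij}x_j^{p_j}\ ;\ \ 1\le i\le r\Big).$$
A non-zero solution of these equations has $I=\{i: x_i\ne0\}$ non-empty, and it gives a vector in the kernel of $M_{II}$. Conversely, such a vector gives a non-zero solution. So $A_M$ is finite exactly when $M\in Y_r$. Let $h$ be its Hilbert series.

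In two monomials of the same weight, the exponents of each variable are congruent modulo the corresponding prime. Hence the only monomials of weights $w_i$, $w'_i$ and $w_i+w_i'$ are $x_i$, $x'_i$ and $x_ix_i'$. The only monomials of weight $\Delta$ are the $x_i^{p_i}$ and $(x'_i)^{p'_i}$. None of these is a proper power of a monomial other than a variable. So Lemma 3.3.1 gives $E=\emptyset$ for every $A\in\mathcal G_h$.

Thus $A$ is defined by the $x_ix_i'$ and by $r$ linear forms in the pure powers of weight $\Delta$. Restricting to $x=0$ and using finiteness, we see that these forms can be solved for the $(x'_i)^{p'_i}$. So, once the generators are chosen, $A=A_M$ for a unique $M$. We conclude by the observation in §3.3. ∎

### 5.3. Residues

Let $\mathbb A$ be an affine space and let $U\subset\mathbb A$ be a non-empty principal open set. Write $H^{\rm top}(U)=H^{\dim U}(U)$.

Let $l$ be a non-constant affine-linear function which is invertible on $U$. Then $U=\{lF\ne0\}$ for a polynomial $F$ not divisible by $l$. We say that $U'=\{l=0,\ F\ne0\}$ is obtained from $U$ by *imposing* $l=0$. The Gysin sequence and Artin vanishing for the affine variety $\{F\ne0\}$ give a surjection
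$$H^{\rm top}(U)\twoheadrightarrow H^{\rm top}(U')(-1). \tag{5.3.1}$$
A polynomial which is invertible on $U$, and does not vanish identically on the hyperplane, remains invertible on $U'$.

**Proposition 5.3.2.** *Let $P\in\mathbb Z[t_0,\dots,t_m]$ be non-zero. There are an integer $r$ and a non-empty principal open set $U\subset\{P\ne0\}\subset\mathbb A^{m+1}$ such that a Tate twist of $H^{\rm top}(U)$ is a quotient of $H^{\rm top}(Y_r)$.*

*Proof.* Following [Va], we write $P=\det\Phi(t)$ for a matrix $\Phi$ with entries in $\{0,1,t_0,\dots,t_m\}$. To do so, write $P$ as a sum of monomials with signs. Adding $t_i-t_i$ if necessary, we may assume that every variable appears. Take a bouquet of directed cycles, one for each monomial, with edges labelled by its factors. Insert edges labelled $1$ so that each cycle has length at least $2$ and, as a permutation, has the sign of its monomial. Add a loop labelled $1$ at every vertex except the common one. Then $\Phi$ is the adjacency matrix.

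Take $r=2s$ with $s$ large, and write
$$M=\begin{pmatrix}K&C\\ C'&K'\end{pmatrix}.$$
Starting from $Y_r$, we impose a sequence of equations.

*Step 1.* Impose the vanishing of all diagonal entries. The principal minor on $\{i,j\}$, for $i<j\le s$, becomes $-K_{ij}K_{ji}$. So we may impose $K_{ij}=0$. The principal minor on $\{i,j,s+1\}$ then becomes $K_{ji}C_{i1}C'_{1j}$. So we may impose $K_{ji}=0$. Do the same for $K'$.

Now the products $\det C_{IJ}\cdot\det C'_{JI}$ with $|I|=|J|$ are principal minors, up to sign. So all minors of $C$ and of $C'$ are invertible. Impose $C'=0$, one entry at a time. We obtain a principal open set of matrices $C$ on which all minors are invertible.

*Step 2.* This set is stable under rescaling of rows and columns, since we have only imposed the vanishing of entries. It is therefore the product of a torus and the slice where the first row and the first column consist of $1$'s. Passing to the slice changes $H^{\rm top}$ by a Tate twist. On the slice, the functions
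$$C_{ij},\qquad C_{ij}-1,\qquad C_{ij}-C_{ik},\qquad C_{ij}-C_{kj}$$
are minors, up to sign. So we may impose any consistent system of equations of this kind, one at a time, skipping those which already hold.

*Step 3.* Choose a square block of the size of $\Phi$ away from the first row and column. Impose $C_{ij}=0$ or $C_{ij}=1$ wherever $\Phi$ has these entries. Whenever $\Phi$ has the same variable at positions $(i,j)$ and $(k,l)$, take an unused column $c$ and impose
$$C_{ij}=C_{ic}=C_{kc}=C_{kl}.$$
Set all remaining free entries to $0$. The resulting affine space has coordinates $t_0,\dots,t_m$, and the determinant of the block is $P$. So $P$ is invertible on the final open set, and (5.3.1) gives the claim. ∎

### 5.4. Proof of Theorem 5.1.1

Let $m$ be minimal such that $\mathsf H$ occurs in $H^m(W)$ for some smooth projective $W$ over $\mathbb Q$. By the hard and weak Lefschetz theorems, we may take $W$ connected of dimension $m$.

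Let $W^\circ\subset W$ be a dense open set. The kernel of $H^m(W)\to H^m(W^\circ)$ is spanned by Gysin images from resolutions of the components of $W\setminus W^\circ$, see [De, III, Cor. 8.2.8]. The same holds $\ell$-adically, by comparison. These images come from degrees below $m$. By minimality, $\mathsf H$ occurs in the image of $H^m(W)\to H^m(W^\circ)$.

The variety $W$ is birational to a hypersurface $\{P=0\}\subset\mathbb A^{m+1}$, with $P$ irreducible over $\mathbb Q$. Let $r$ and $U$ be given by Proposition 5.3.2. Write $U=\{PF\ne0\}$ with $F$ not divisible by $P$, and put $V=\{P=0,\ F\ne0\}$. We omit Tate twists. In the exact sequence
$$H^{\rm BM}_{m+1}(U)\to H^{\rm BM}_m(V)\to H^{\rm BM}_m(\{F\ne0\}),$$
the first term is $H^{\rm top}(U)$, and the last is zero by Artin vanishing.

Choose $W^\circ$ to be a common open subset of $W$ and $V$. Choose a smooth projective birational model $W'$ which dominates both $W$ and a compactification of $V$. The restriction to $W^\circ$ factors as
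$$H^m(W)\to H^m(W')\simeq H_m(W')\to H^{\rm BM}_m(V)\to H^m(W^\circ).$$
Hence $\mathsf H$ occurs in $H_m^{\rm BM}(V)$. It therefore occurs in $H^{\rm top}(U)$ and in $H^{\rm top}(Y_r)$.

By Proposition 5.2.1, $Y_r$ is a torsor under a split torus over some $\mathcal G_h$. The Gysin sequences of the successive $\mathbb G_m$-bundles show that $\mathsf H$ occurs in $H^\bullet(\mathcal G_h)$. By Proposition 3.2.1, it occurs in $H^\bullet(\mathcal X_d)$ for every $d\ge h(1)$. ∎
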